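\documentclass[aps,twocolumn,pre]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Geodesic Lengths in Scale-Free Networks with Tunable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distances in the Holme--Kim network, in which each new vertex brings $m\ge2$ edges and each edge after the first closes a triad with probability $p$. The average geodesic length of this model was reported to be logarithmic in the size $N$. We prove that it is asymptotic to $\ln N/\ln\ln N$ for every $p<1$, so that the clustering can be tuned at no cost in the leading order. The diameter does feel the clustering: it is asymptotic to $(1+2/m)\ln N/\ln\ln N$ for every $0<p<1$, while the prefactor is $1$ at $p=0$. Both lengths are of order $\ln N$ only at $p=1$.
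\end{abstract}

\maketitle

Three properties recur in the sparse graphs that describe social, technological and biological systems: a broad degree distribution, many triangles, and short paths. The last two compete for the same edges, since an edge that closes a triangle joins vertices that were already close. It is therefore natural to ask how much distance a network pays for its clustering.

A standard growing network with all three properties is that of Holme and Kim (HK)~\cite{HK}. They added a triad formation step to the Barab\'asi--Albert (BA) model~\cite{BA} to obtain high clustering in the sense of Watts and Strogatz~\cite{WS}. From a rate equation and simulations they concluded that the degree exponent remains $3$, that the clustering is tunable, and that the average geodesic length grows logarithmically. The first two conclusions have since been proved for closely related models~\cite{ORS,Krot,Oliveira}. For distances, Bollob\'as and Riordan~\cite{BR} obtained the sharp asymptotics without triad formation, but we know of no counterpart with it. In this work we prove one, for both the average geodesic length and the diameter.

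We label vertices by their arrival times, so that $G_t$ has vertices $1,\dots,t$ and smaller means older. A vertex $u$ has neighborhood $\Gamma_u$ and degree $k_u=k_u(t)$, and $\Delta_t$ is the maximum degree. In $G_N$, let $d$ be the geodesic length, $\ell$ its average over all pairs, and $D$ its maximum. The clustering coefficient $\gamma$ is the average over $u$ of the fraction of pairs in $\Gamma_u$ that are adjacent. For fixed $m\ge2$ and $p\in[0,1]$ the model is as follows.
\begin{itemize}
\item Initial condition: $G_{m+1}$ is complete.
\item Growth: Vertex $t+1$ picks $m$ distinct \emph{targets} in $G_t$, one after another, and is joined to them. The first pick is a PA step. Each later pick is, independently, a TF step with probability $p$ and a PA step otherwise.
\item Preferential attachment (PA): A vertex not yet picked is drawn with probability proportional to its degree in $G_t$.
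\item Triad formation (TF): A vertex not yet picked is drawn uniformly from the neighbors of the latest PA pick.
\end{itemize}
This is the growth rule of Ref.~\cite{HK}, with control parameter $m_t=(m-1)p$. We start from a complete graph rather than from isolated vertices, so that all degrees are at least $m$ and a TF step is always possible.

We write $S_v$ for the set of targets of $v$ and call its first target its \emph{parent}. A PA pick (the \emph{center}) and the TF picks directly following it (the \emph{leaves}) form a \emph{star}. A vertex with only one star is \emph{plain}. ``Whp'' means with probability tending to one as $N\to\infty$. The positive constants $c,C$ may change from line to line, and we ignore harmless rounding.

\medskip\noindent
\textbf{Theorem.} \emph{Let $L=\ln N/\ln\ln N$. In probability,}
\begin{align}
\ell/L&\to1 \qquad (0\le p<1),\label{mean}\\
D/L&\to\begin{cases}1&(p=0),\\ 1+2/m&(0<p<1).\end{cases}\label{diam}
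\end{align}
\emph{For $p=1$, whp $c\ln N\le\ell\le D\le C\ln N$.}
\medskip

We first treat the degrees and the clustering. We then prove, in turn, the lower bound on $\ell$ together with the case $p=1$, the upper bounds on $\ell$ and $D$, and the lower bound on $D$.

Each target is picked almost exactly in proportion to its degree. Condition on $G_t$ and on the types, PA or TF, of the picks of $t+1$. For a given star, let $U$ be the set of targets in earlier stars, let $J_w=|\Gamma_w\cap U|$, and put
\[
K=2mt-m(m+1)-\sum_{z\in U}k_z .
\]
This is the total degree outside $U$, so $K\ge m(t-m+1)\ge t$. A vertex $u\notin U$ is the center with probability $k_u/K$, and is any specified leaf with probability
\begin{equation}
\frac1K\sum_{w\in\Gamma_u\setminus U}\frac{k_w}{k_w-J_w}.\label{leaf}
\end{equation}
If there is a leaf then $J_w\le m-2$, so each summand lies between $1$ and $1+mJ_w/(2k_w)$. Hence
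\begin{equation}
\Prob(u\text{ is in the star}\mid\text{earlier stars})\le Ck_u/t.\label{crude}
\end{equation}
It follows that $\Prob(u\in U)\le C\Delta_t/t$ and $\E J_w\le Ck_w\Delta_t/t$. Averaging over $U$ now gives, for each $i\le m$,
\begin{equation}
\Prob(u\text{ is the $i$th target})=\frac{k_u}{2mt}\Bigl[1+O\Bigl(\frac{\Delta_t}{t}\Bigr)\Bigr].\label{rate}
\end{equation}

To control the error, take a small $\theta\in(0,1/2]$ and let $Q_t=\sum_uk_u^{1+\theta}$. Let $\Phi$ be the conditional mean of $\sum_{u\in S_{t+1}}k_u^\theta$. The average $f_w$ of $k_u^\theta$ over $u\in\Gamma_w\setminus U$ is at most $t^\theta$, so
\[
k_wf_w\le\sum_{u\in\Gamma_w}k_u^\theta+\sum_{z\in\Gamma_w\cap U}(t^\theta-k_z^\theta).
\]
Also $k(t^\theta-k^\theta)\le\theta tk^\theta$ for $k\le t$, because $x^{1-\theta}(1-x^\theta)\le\theta x^{1-\theta}\ln(1/x)\le\theta$ on $(0,1]$. Summing over $w$, the mean of $k^\theta$ at any member of the star is at most $(Q_t+\theta t\sum_{z\in U}k_z^\theta)/K$. Since $K\ge(m+1)(t-m)$,
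\[
\Phi\le\frac{m(Q_t+\theta t\Phi)}{(m+1)(t-m)}.
\]
For small $\theta$ and large $t$ this gives $(1+\theta)\Phi\le(1-c)Q_t/t$. The mean increment of $Q_t$ is at most $(1+\theta)\Phi+C$, and so $\E Q_t\le Ct$. Markov's inequality at the times $2^j$ and the Borel--Cantelli lemma give a $\kappa>0$ such that, almost surely, $\Delta_t\le t^{1-\kappa}$ for all large $t$. In particular,
\[
\A=\{\Delta_t\le t^{1-\kappa}\text{ for all }t\ge\ln\ln N\}
\]
holds whp.

The degree distribution now follows in the usual way. Suppose that $X_t$ has bounded increments with conditional mean $y+o(1)-aX_t/t$, where $a\ge0$. Its martingale part is $o(t)$ by Azuma's inequality, so $X_t/t\to y/(1+a)$. By Eq.~(\ref{rate}), the number $N_k$ of vertices of degree $k\ge m$ has mean increment $[(k-1)N_{k-1}-kN_k]/(2t)+\delta_{km}+o(1)$. Induction on $k$ gives
\begin{equation}
\frac{N_k}{t}\to P(k)=\frac{2m(m+1)}{k(k+1)(k+2)}.\label{degree}
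\end{equation}

The clustering coefficient satisfies, whp,
\begin{equation}
a_mm_t-o(1)\le\gamma\le a_m\sum_{j=1}^{m-1}(m-j)p^j+o(1),\label{clust}
\end{equation}
where $a_m=\sum_{k\ge m}P(k)(2k/m-1)/\binom k2$. For example, $a_2=2\pi^2-19$ and $a_3=4\pi^2-353/9$. The bounds coincide for $m=2$, and to first order in $p$ for every $m$.

Indeed, a new triangle consists of a new vertex and two adjacent targets. Given a target $z$, a later star meets $\Gamma_z$ with probability at most $Ck_z\Delta_t/t$. As $\E k_z^\theta$ is bounded, only $o(N)$ vertices form triangles across stars, and these change $\gamma$ by $o(1)$. For the lower bound we count only center--leaf pairs, whose mean number per new vertex is $\beta=m_t$. For the upper bound we count all pairs within a star, with mean $\beta=\sum_j(m-j)p^j$. Credit each counted pair to its two members and to the new vertex. By Eq.~(\ref{rate}), the total credit $Y_k$ of the vertices of degree $k$ has mean increment
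\[
\frac{(k-1)(Y_{k-1}+2\beta N_{k-1}/m)-kY_k}{2t}+\beta\delta_{km}+o(1).
\]
Thus $Y_k/t\to\beta P(k)(2k/m-1)$. Local clustering is at most one, so large degrees contribute arbitrarily little, and Eq.~(\ref{clust}) follows.

We turn to distances. Here the difficulty is that triad formation makes the degrees of nearby vertices increase together. Let $F$ be a graph on a subset of $\{1,\dots,N\}$, with $|F|$ edges. We say that $F$ \emph{occurs} if $F\subset G_N$ and, for every $v>m+1$, the older $F$-neighbors of $v$ lie in different stars of $v$. \emph{If each vertex has at most $R$ younger $F$-neighbors, then}
\begin{equation}
\Prob(F\text{ occurs},\,\A)\le C^{|F|}\ln N\prod_{ij\in F}\frac1{\sqrt{ij}},\label{sub}
\end{equation}
\emph{with $C$ depending only on $m$ and $R$.}

To prove this, let $r_u=r_u(t)$ count the $F$-edges from $u$ to vertices later than $t$, and put
\[
Z_t=I_t\prod_{u\le t}[k_u(t)+mR]^{r_u(t)}.
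\]
Here $I_t$ indicates that the part of $F$ on $\{1,\dots,t\}$ occurs and that $\A$ is not violated up to time $t$. With the exponents held fixed, the arrival of $t+1$ multiplies the product by
\begin{align*}
&\prod_{u\in S_{t+1}}\Bigl(1+\frac1{k_u+mR}\Bigr)^{r_u}\\
&\quad\le\frac1m\sum_{u\in S_{t+1}}\Bigl(1+\frac1{k_u+mR}\Bigr)^{mr_u}
\le1+\sum_{u\in S_{t+1}}\frac{r_u}{k_u}.
\end{align*}
We used the inequality of arithmetic and geometric means, and then $(1+x)^j\le1/(1-jx)$. The last expression is linear in the picks, so their correlations do not affect its mean. The factor on the left is also always at most $e$, so the steps with $t<\ln\ln N$ contribute at most $\ln N$ in total.

If $t+1$ has no older $F$-neighbor and $t\ge\ln\ln N$, Eq.~(\ref{rate}) bounds the mean factor by $\exp[(1+Ct^{-\kappa})\sum_ur_u/(2t)]$. If $t+1$ has older $F$-neighbors, Eq.~(\ref{crude}) shows that it picks them in different stars with probability at most $\prod(Ck_u/t)$. Each $k_u$ here is cancelled, because $r_u$ drops by one. Thus an edge $ij$ with $i<j$ contributes to $\E Z_N$ a constant at the arrival of $i$, at most $C\sqrt{j/i}$ while it waits, and at most $C/j$ at the arrival of $j$. This proves Eq.~(\ref{sub}). From now on, expected numbers of subgraphs are taken on the event $\A$.

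Call a path \emph{descending} if its labels decrease. Since $(ij)^{-1/2}\le1/i$ for $i<j$, the expected number of descending paths with $r$ edges inside $(s,N]$ is at most
\begin{equation}
N\ln N\,[C\ln(N/s)]^r/r!.\label{desc}
\end{equation}
Every vertex but the first has an older neighbor. Taking $s=1$ and $r$ a large multiple of $\ln N$ therefore shows that $D\le C\ln N$ whp for every $p$.

\emph{Any two vertices are joined by a geodesic that occurs.} Take a geodesic with the least sum of labels, and suppose that it contains $x,v,y$ in succession with $x,y<v$. Then $x$ and $y$ are not adjacent, so $v>m+1$. If they lay in the same star of $v$, both would be leaves, and replacing $v$ by the center would lower the sum.

By Eq.~(\ref{sub}), the expected number of occurring paths with $j\ge1$ edges is at most $N(C\ln N)^j$. So for fixed $\varepsilon\in(0,1)$ the expected number of pairs within distance $(1-\varepsilon)L$ is at most $N^{2-\varepsilon+o(1)}$. This proves the lower bound in Eq.~(\ref{mean}), and also $D\ge(1-o(1))L$.

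For $p=1$ all added vertices are plain, so the geodesic above first descends and then ascends. It is determined by its ends, its set of interior vertices, and a choice of side for each of these. The expected number of such paths with $j+1$ edges is therefore at most $CN\ln N\,(C\ln N)^j/j!$. For small $c$, the sum over $j\le c\ln N$ is $O(N^{3/2})$. Hence $\ell\ge c\ln N$ whp, which completes the case $p=1$.

For the upper bounds let $p<1$, and set
\begin{gather*}
\Lambda=L/\ln\ln N,\qquad T=(\ln\ln N)^3,\\
n=Ne^{-\Lambda},\quad n_0=ne^{-9m\Lambda},\quad n_1=Ne^{-T}.
\end{gather*}
A \emph{hub} is a vertex of degree at least $e^{2\Lambda}$ in $G_n$. We will show that most vertices are within $o(L)$ of a hub, and that all hubs are within $(1+o(1))L$ of each other.

We need to know that degrees keep growing. Condition on the history up to a time $s\ge\sqrt N$. Let $B$ be a set of vertices with total degree $k_B$, let $y>0$, and let $r<k_B(s)$ be a positive integer. Then
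\begin{multline}
\Prob\bigl(\A,\ k_B(t)\le y(t/s)^\alpha\text{ for some }t\ge s\bigr)\\
\le\Bigl(\frac{Cy}{k_B(s)-r}\Bigr)^r,\label{grow}
\end{multline}
with $\alpha=1/(2m)$ in general, and with $\alpha=1/2$ if $B$ is a single vertex. Indeed, until $\A$ is violated, $k_B$ increases with probability at least $\alpha_tk_B$, where $\alpha_t=\alpha(1-Ct^{-\kappa})/t$. For a general set this follows from the first pick alone, and for a single vertex from Eq.~(\ref{rate}). An increase multiplies $\prod_{i=1}^r(k_B-i)^{-1}$ by at most $1-r/k_B$. This product times $\exp(r\sum_{j=s}^{t-1}\alpha_j)$, stopped when $\A$ is violated, is thus a nonnegative supermartingale. It starts at a value at most $[k_B(s)-r]^{-r}$ and reaches $(Cy)^{-r}$ on the event considered. The maximal inequality gives Eq.~(\ref{grow}).

Let $(s,t)$ be $(n_0,n)$ or $(n_1,N/2)$. For each $u\le s$ choose a connected set $B\ni u$ of $\Lambda$ vertices in $G_s$. Apply Eq.~(\ref{grow}) with $r=\Lambda$ and $y=(t/s)^{-1/(4m)}$. Since $\Lambda\ln(t/s)\gg\ln N$, the bound is below $N^{-2}$. So whp each such $B$ contains a vertex of degree at least $(t/s)^{1/(4m)}/\Lambda$ at time $t$. Every $u\le n_0$ is therefore within $\Lambda$ of a hub, and every $u\le n_1$ is within $\Lambda$ of a vertex $x$ with $k_x(N/2)\ge\ln^2N$.

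Call a vertex \emph{near} if it has a descending path of length at most $C\Lambda$ to $\{1,\dots,n_0\}$. For large $C$, Eq.~(\ref{desc}) shows that whp all but $o(N)$ vertices are near. Given $G_{N/2}$ with at least $N/4$ near vertices, fix $x$ as above. Each later vertex picks $x$ first and a near vertex second with conditional probability at least $c(1-p)\ln^2N/N$. The probability that this never happens is at most $e^{-c\ln^2N}$. Consequently, \emph{whp all but $o(N)$ vertices are within $O(\Lambda)$ of a hub, and so is every vertex $u\le n_1$.}

Next, \emph{whp any two hubs are within distance $(1+o(1))L$.} Let $\eta=1/\ln\ln N$. The \emph{core} consists of the non-hubs $i\in(ne^{-2\Lambda},ne^{-\Lambda}]$ with $k_i(n)\ge\omega_i$, where $\omega_i=\eta\sqrt{n/i}$ is the \emph{weight} of $i$. The sum of $1/i$ over the whole interval is $\Lambda+o(1)$. There are at most $2mne^{-2\Lambda}$ hubs, and they contribute at most $2m$ to this sum. By Eq.~(\ref{grow}) with $s=i$ and $r=1$, each $i$ fails the degree condition on $\A$ with probability at most $C\eta$. Markov's inequality gives, whp,
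\begin{equation}
\sum_{i\in\text{core}}\omega_i^2\ge\tfrac12\eta^2\Lambda n.\label{core}
\end{equation}
Core weights lie in $[\eta e^{\Lambda/2},e^\Lambda]$. Give each hub the weight $e^{2\Lambda}$. The total weight $W$ then satisfies $N^{1-o(1)}\le W\le2mn$.

Condition on the history up to time $n$. By Eq.~(\ref{grow}) with $r=\ln N$, there is a small constant $c_0$ such that whp
\begin{equation}
k_i(t)\ge c_0\omega_i\sqrt{t/n}\label{steady}
\end{equation}
for all $t\ge n$ and all weighted $i$. While this holds, the first two targets of $t+1$ are any given distinct weighted vertices $x,y$ with probability at least $c_1\omega_x\omega_y/(nt)$, where $c_1=(1-p)c_0^2/(4m^2)$.

We may therefore couple the growth with independent trials at the times $n\le t<N$. Trial $t$ succeeds with probability $c_1W^2/(nt)\le1$, and then outputs $(x,y)$ with probability $\omega_x\omega_y/W^2$. While Eq.~(\ref{steady}) holds, an output with $x\ne y$ gives the first two targets of $t+1$. The outputs are identically distributed, and their number has mean at least $\lambda W^2/n\to\infty$, where $\lambda=c_1\Lambda$. Whp this number exceeds an independent Poisson variable of mean $\lambda W^2/(2n)$. Keeping only that many outputs gives a graph $H$ with \emph{independent} edges of probabilities
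\[
1-\exp(-\lambda\omega_x\omega_y/n),
\]
and whp every edge of $H$ joins vertices within distance two in $G_N$.

Put $\nu=\lambda\eta^2\Lambda/16$, so that $\ln\nu=(2+o(1))\ln\ln N$. Fix two hubs and grow layers in $H$ from the first. Given a layer of weight $V$, expose its edges to the core vertices not yet used in any layer. The next layer is a minimal set of the neighbors found that has weight at least $\nu V$. Stop when the weight reaches $\sqrt n\ln N$, and then do the same from the second hub.

The used vertices always have total weight at most $n^{1/2+o(1)}$. The unused ones thus retain at least half of the right side of Eq.~(\ref{core}), and each unused $x$ is found with probability at least $\lambda V\omega_x/(2n)$. The weight found is a sum of independent terms bounded by $e^\Lambda$, with mean at least $2\nu V\ge2\nu e^{2\Lambda}$. By the Chernoff bound it is below $\nu V$ with probability at most $\exp(-e^\Lambda)$. The pairs between the two final layers are still unexposed, and they include an edge except with probability $\exp(-\lambda\ln^2N)$. A union bound shows that whp all pairs of hubs have $H$-distance at most
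\[
3+\frac{2\ln(\sqrt n\ln N)}{\ln\nu}=\bigl(\tfrac12+o(1)\bigr)L,
\]
which proves the claim about hubs.

It remains to bound the distance $h(v)$ from an arbitrary vertex $v$ to $\{1,\dots,n_1\}$. We show that whp
\begin{equation}
\max_vh(v)\le\begin{cases}o(L)&(p=0),\\(1/m+o(1))L&(p>0).\end{cases}\label{height}
\end{equation}
Call the vertices in $(n_1,N]$ \emph{young}. Their reciprocals sum to at most $T+o(1)$. Note that $e^{CT}$ and $(CT)^{O(L)}$ are $N^{o(1)}$, whereas $(aL)!=N^{a+o(1)}$ for fixed $a>0$. We first exclude two kinds of subgraph.

A \emph{thin tree} is a tree on young vertices in which each vertex but the oldest has exactly one older neighbor, and at most $2m$ edges pass over any gap between consecutive labels. \emph{Whp every thin tree in $G_N$ has fewer than $M=(1+\varepsilon)L$ vertices.} A larger one contains one with exactly $M$ vertices, namely its oldest $M$. Read such a tree from its youngest vertex to its oldest. Each vertex terminates a subset of at most $2m$ open edges, so a given vertex set carries at most $4^{mM}$ thin trees. For an edge with $i<j$ write $(ij)^{-1/2}=j^{-1}\sqrt{j/i}$. By thinness, the square roots multiply to at most $(N/n_1)^m$. Equation~(\ref{sub}) bounds the expected number of these trees by
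\[
N\ln N\,e^{mT}(CT)^M/(M-1)!=N^{-\varepsilon+o(1)}.
\]

Let $q=\lceil\varepsilon L\rceil$ and $b=\lceil2/\varepsilon\rceil$. \emph{Whp no descending path of young vertices contains, before its last vertex, $b$ non-plain vertices with $h>q$.} Such a path is a thin tree, so we may assume that it has at most $2L$ vertices. From each of the $b$ vertices in turn, start a side path. Step to the center of a star that the main path does not use, and then follow parents. Stop after $q$ steps, or on meeting a vertex already included. All these vertices are young, the union occurs, and Eq.~(\ref{sub}) applies with $R=b+1$.

As in Eq.~(\ref{desc}), summing over the main path and its $b$ marked vertices gives $N^{1+o(1)}$. A side path with $q$ new vertices contributes a factor $(CT)^q/q!=N^{-\varepsilon+o(1)}$. One that meets an included vertex contributes at most $CLe^{CT}/n_1=N^{-1+o(1)}$. The expected number of configurations is at most $N^{1-b\varepsilon+o(1)}\to0$.

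We now build a thin tree from any $v$, gaining $m$ vertices for almost every unit of $h(v)$. The construction proceeds in stages. The state is a pair $(y,x)$ with $x\in S_y\cup\{y\}$, initially $(v,v)$. Here $y$ is the current vertex, and $x$ is the end of those edges of the previous stage that still have to be connected.

Let $z$ be the oldest target of $y$, and let $y=g_0,g_1,\dots$ be the sequence of successive parents. Let $j$ be the first index for which $g_j$ is not plain or $g_{j+1}\le z$. If $g_i$ is plain, all its targets other than $g_{i+1}$ are adjacent to $g_{i+1}$, so those older than $g_{i+1}$ are targets of $g_{i+1}$. By induction,
\[
u\in S_y,\ u<g_i\ \Longrightarrow\ u\in S_{g_i}\qquad(i\le j).
\]
These two facts show that all edges used below belong to $G_N$.
\begin{itemize}
\item Regular stage ($g_j$ plain): Add $g_0,\dots,g_j$ and $S_y\setminus\{z\}$, which are at least $m$ vertices. Join each to the youngest $g_i$ older than itself. The new state is $(y',x')=(z,g_{j+1})$.
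\item Irregular stage ($g_j$ not plain): Put $y'=x$ if $x<g_j$, and $y'=z$ otherwise. Add $g_0,\dots,g_j$, and also $x$ if $x>g_j$. Join $g_j$ to $y'$, and each other added vertex to the youngest $g_i$ older than itself. The new state is $(y',x')=(y',y')$.
\end{itemize}
In both cases $y'\in S_y\cap S_{g_j}$ and $x'\in S_{y'}\cup\{y'\}$. The added vertices lie in $(y',y]$, and $x$ is either added or equal to $y'$. Each new edge ends at an added vertex or at $x'$.

Run $s=h(v)-q-2$ stages, assuming $s>0$. Then add the final $y$ and $x$, joined by an edge if they differ. A stage lowers $h(y)$ by at most one, so all vertices involved are young and each $g_j$ has $h>q$. Every vertex but the oldest has received exactly one edge to an older included vertex. Each gap is passed by edges of at most two stages, counting the final edge as a stage, and by at most $m$ edges of each. The result is therefore a thin tree.

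The pieces $g_0,\dots,g_j,y'$ join into one descending path in $G_N$, so fewer than $b$ stages are irregular. Hence $m(s-b)\le(1+\varepsilon)L$. For $p=0$ every stage is irregular, and $s<b$. As $\varepsilon$ is arbitrary, Eq.~(\ref{height}) follows.

Combining the estimates gives $D\le2\max h+O(\Lambda)+(1+o(1))L$, which is the upper bound in Eq.~(\ref{diam}). All but $o(N^2)$ pairs are within $(1+o(1))L$ and the others are within $O(L)$, so Eq.~(\ref{mean}) is also proved.

Finally, for $p>0$ triad formation does produce vertices as remote as Eq.~(\ref{height}) allows. Now let $M=(1-\varepsilon)L$. Divide a final interval $(t_0,N]$ into $M-1$ windows of length $\rho N/M$, where $\rho<1/2$ is a small constant. A \emph{tail} is a sequence $u_1\le t_0<u_2<\dots<u_j$, with $u_1>m+1$, such that
\begin{itemize}
\item the targets of $u_{i+1}$ are $u_i$ and the $m-1$ youngest targets of $u_i$;
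\item no vertex outside the sequence has yet picked a target in it.
\end{itemize}
Tails with different first vertices are disjoint, because $u_i$ is the youngest target of $u_{i+1}$. By Eq.~(\ref{degree}), whp there are at least $cN$ tails of length one at time $t_0$.

The last vertex of a tail has degree $m$, so a new vertex extends a given tail with probability at least $p^{m-1}/(2mN)$. All degrees in a tail are at most $2m$, so by Eq.~(\ref{crude}) a new vertex \emph{hits} the tail, that is, picks a target in it, with probability at most $CM/N$. It hits at most $m$ tails and extends at most one.

Suppose that a window starts with $X\ge N^{\varepsilon/2}$ tails of length $j$. We apply three times the Chernoff bound for bounded variables with bounds on their conditional means. For small $\rho$, except with probability $3e^{-cX/M}$, the following hold. First, at most $X/2$ of these tails are hit in the window. Second, since at least $X/2$ remain untouched throughout, at least $X'=cX/M$ are extended at their first hit. Third, at most half of the first $X'$ so extended are hit again in the window. Iterating over the windows, whp $G_N$ contains at least
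\begin{equation}
N(c/M)^M=N^{\varepsilon+o(1)}\label{tails}
\end{equation}
disjoint tails of length $M$.

Take two of them, $(u_i)$ and $(u_i')$. Every outside neighbor of a tail is adjacent to its first vertex. An occurring geodesic from $u_1$ to $u_1'$ therefore avoids the rest of both tails, and together with the paths $u_1\dots u_M$ and $u_1'\dots u_M'$ it forms an occurring path. By Eq.~(\ref{sub}) and $t_0>N/2$, the expected number of pairs of tails with $d(u_1,u_1')\le M$ is at most
\[
\frac{N(C\ln N)^{M+2}}{[(M-1)!]^2}=N^{\varepsilon+o(1)}.
\]
By Eq.~(\ref{tails}) there are at least $N^{2\varepsilon+o(1)}$ pairs, so whp some pair has $d(u_1,u_1')>M$.

For $i>m$, the neighbors of $u_i$ are the $u_j$ with $0<|i-j|\le m$. A path from $u_M$ out of its tail thus needs at least $M/m-1$ steps to reach the clique $\{u_1,\dots,u_m\}$, through which it must pass. Hence
\[
D\ge d(u_M,u_M')\ge(1+2/m)M-4.
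\]
Letting $\varepsilon\to0$ gives the lower bound in Eq.~(\ref{diam}) and completes the proof of the theorem.

Degrees and clustering in models of this kind have been studied before. Szab\'o \textit{et al.}~\cite{Szabo} used rate equations for the clustering. Oliveira \textit{et al.}~\cite{Oliveira} proved the power law and a positive lower bound on $\gamma$ for a multigraph version in which a TF step starts from the previous target. Equation~(\ref{degree}) and the left side of Eq.~(\ref{clust}) are the expressions obtained in Refs.~\cite{ORS,Krot}. The clustering results there assume that only adjacent vertices are picked together appreciably more often than by chance, which fails for two leaves of a star when $m\ge3$. We included Eqs.~(\ref{degree}) and (\ref{clust}) so that all three properties are established for the same model. The new result is the theorem on distances.

Sharp distances are known for several preferential attachment models without triad formation~\cite{BR,DMM,CGH,HZ,Du}, and logarithmic upper bounds are known for many growing networks~\cite{Mehrabian}. Our case $p=0$ is the theorem of Ref.~\cite{BR}, in a version without multiple edges. The form of Eq.~(\ref{sub}) and its use in path counting also come from that paper. Joining old vertices through younger ones follows Ref.~\cite{DHH}, and $H$ is a Norros--Reittu graph~\cite{NR}, whose distances at degree exponent $3$ are studied in Ref.~\cite{DMM}. The splitting of the diameter into a central part and two peripheral parts appears in Ref.~\cite{CGH}, and isolated paths give lower bounds in Ref.~\cite{ARS}. What triad formation requires in addition is the linearization behind Eq.~(\ref{sub}), the rerouting of geodesics through centers, and the thin trees and tails that fix the constant $2/m$.

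In conclusion, for every $p<1$ the HK network combines a power-law degree distribution and tunable clustering with the same leading average geodesic length as the BA network. This length is smaller than logarithmic by a factor $\ln\ln N$, which varies too slowly to be seen easily in simulations. To leading order, clustering affects only a vanishing fraction of the distances: any $0<p<1$ creates tails of about $L$ vertices, crossed $m$ vertices at a time, which enlarge the diameter by the factor $1+2/m$. We have not determined the constants at $p=1$, or whether $\gamma$ converges for $m\ge3$.

\end{document}
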